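# Diffusion of a strongly coupled impurity at the superfluid–Mott insulator quantum critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diffusion constant $D$ of an impurity atom among quantum critical lattice bosons is known only to second order in the impurity–boson interaction. We treat arbitrary interaction strengths at low temperature. Near the strengths at which the impurity binds an extra particle or hole, $Dk_BT/\hbar c^2$ is a universal function of the detuning, up to hydrodynamic logarithms in two dimensions. We calculate this function to leading order in $\epsilon=3-d$, and its critical value at large $N$ in $d=2$. For a Gaussian bath we derive an exact formula for $D$ and a lower bound that holds for every point-like impurity. At all other interaction strengths $D$ generically scales as $T^{-2.02}$, even for pure two-body interactions, and we obtain the amplitude of this law in both expansions.

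## I. INTRODUCTION

The friction on a foreign particle is one of the simplest probes of a many-body system. If the host has quasiparticles, it follows from a scattering cross section, as in the theory of electron bubbles in superfluid helium [1]. A strongly interacting quantum critical point offers no such starting point. Lattice bosons at the superfluid–Mott insulator transition in $d=2$ are a host of this kind, and a quantum gas microscope can measure the diffusion constant of a single impurity from $\langle \mathbf x^2\rangle=4Dt$.

Punk and Sachdev [2] calculated $D$ from a Boltzmann equation with golden-rule rates. Let $m$ be the impurity mass and $c$ the velocity of the critical modes. For $T\ll mc^2$ and a two-body interaction $u_2$ they found $D\simeq0.267\,c^6/(u_2^2T^3)$, using a Gaussian approximation for the bath. For a three-body interaction they proposed $D\propto T^{2/\nu-5}=T^{-2.022}$, with an amplitude that they assumed to be finite but did not calculate. In both cases $D$ depends on a non-universal coupling. To our knowledge these remain the best results for $D$.

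Later work has shown that weak coupling misses important physics. A static impurity binds an extra particle or hole at a critical interaction strength. This transition is a new fixed point, the *halon*, which has been studied by Monte Carlo [3,4] and in the $\epsilon$ expansion [5], building on the theory of spin impurities [6]. For mobile impurities, energies and spectra have been computed, and a corresponding polaron–molecule transition has been found [7]. Thermal correlators of static line defects are also becoming available [8]. These works do not determine the friction.

Here we calculate $D$ for $T\ll mc^2$ without assuming that the microscopic interaction is weak. Our main result is that diffusion becomes universal near a halon point:

$$D=\frac{\hbar c^2}{k_BT}\,\frac1{\mathcal F(x)},\qquad x\propto\frac{h}{T^{1/\nu_z}} .\tag{1.1}$$

Here $h$ is the detuning from the transition and $\nu_z$ is the halon exponent. We find the whole function $\mathcal F$ to leading order in $\epsilon$. At the transition,

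$$\frac1{\mathcal F(0)}=\frac{9}{\pi^3\epsilon^2}\Big[1+\frac{16\sqrt\epsilon}{\pi\sqrt{15}}+O(\epsilon\ln\epsilon)\Big],\tag{1.2}$$

while $1/\mathcal F(0)\simeq0.306N^3$ for $N\gg1$ boson flavors in $d=2$. A $1/T$ law is familiar from heavy quarks in holographic plasmas [9]. Here it arises in the Bose–Hubbard model.

We obtain two further results. In the Gaussian bath used in Ref. [2], every point-like impurity obeys $D\ge0.88\,\hbar c^2/k_BT$, whatever its coupling or internal structure. In the interacting bath the $T^{-3}$ law is not asymptotic, and we calculate the amplitude of the $T^{-2.022}$ law that replaces it.

Section II sets up the field theory, and Sec. III solves the Gaussian bath. Section IV treats the halon and Sec. V generic interaction strengths. The appendices contain an error estimate and the longer integrals.

## II. FIELD THEORY APPROACH

We set $\hbar=k_B=c=1$ and write $\int_{\mathbf k}=\int d^dk/(2\pi)^d$. The Hamiltonian is $H=\mathbf P^2/2m+H_B+V(\mathbf X)$, where $H_B$ describes the critical point of

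$$\mathcal L_B=|\partial_\tau\psi|^2+|\nabla\psi|^2+r|\psi|^2+\tfrac g4|\psi|^4 .\tag{2.1}$$

If the dressed impurity has a non-degenerate ground state, its leading couplings are

$$V=u_2\,j_0(\mathbf X)+u\,|\psi(\mathbf X)|^2 .\tag{2.2}$$

The charge density $j_0$ has scaling dimension $d$. The operator $|\psi|^2$ has dimension $\Delta=d+1-1/\nu$, which equals $1.511$ in $d=2$ [10]. Both couplings are irrelevant, and $u$ dominates at low $T$.

In Ref. [2], $u$ is identified with the three-body interaction $u_3$. However, the two-body interaction also generates it. We have $j_0=i(\psi^\dagger\pi^\dagger-\psi\pi)$, where $\pi$ is conjugate to $\psi$. In a slowly varying background $\psi$, the term $u_2j_0$ creates a fast particle or hole of energy $E_k$, each with squared matrix element $u_2^2|\psi|^2E_k/2$. Second-order perturbation theory gives, at lowest order in $g$,

$$u=u_3-u_2^2\int_{\mathbf k}\frac{E_k}{E_k+k^2/2m},\tag{2.3}$$

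with the integral cut off by the lattice. Thus $u\ne0$ at $u_3=0$, and a $T^{-3}$ law survives to $T\to0$ only by fine tuning.

At a halon point, two states whose charges differ by one become degenerate. Representing them by a spin $\frac12$ gives [4,5]

$$V=hS^z+\lambda\big[S^+\psi(\mathbf X)+S^-\psi^\dagger(\mathbf X)\big].\tag{2.4}$$

The coupling $\lambda$ flows to a fixed point at which $h$ is the only relevant symmetric impurity perturbation. Simulations of a static impurity in $d=2$ give $\nu_z=2.33(5)$ and locate the transition at about $0.41U$, where $U$ is the bulk Hubbard repulsion [3,4]. The inverse mass $1/m$ has dimension $-1$, so it does not destabilize the fixed point [11].

Let $F=-\partial V/\partial X_x$ be the force on the impurity. Mori's identity writes the mobility as $1/[\eta(\omega)-im\omega]$, where $\eta(\omega)$ is the Kubo correlator of $F$ evolved with $\mathbf P$ projected out. The impurity velocity is of order $\sqrt{T/m}$, so in a time $1/T$ it covers a small fraction of the thermal length. To leading order in $T/m$, the projected evolution is that of an impurity held at rest. This gives the standard Brownian-motion formula [12]

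$$D=\frac T\eta,\qquad \eta=\frac1{2T}\int_{-\infty}^{\infty}dt\,\langle F(t)F(0)\rangle .\tag{2.5}$$

The average and the time evolution use $H_B+V(0)$. Equation (2.5) holds to all orders in $V$, so $D$ is independent of $m$ at any coupling.

## III. GAUSSIAN BATH

In this section the bath consists of free particles and holes, $\sigma=\pm$, with energy $E=\sqrt{k^2+m_b^2}$. This is the large-$N$ limit of the critical theory if the impurity couples to a single flavor. It is also the starting point of the expansions in Sec. IV.

We let $V$ be any Hermitian function of the impurity's internal operators and of $\psi$ and $\pi$ at its position, smoothed over a short distance in a rotationally symmetric way. Thus $V$ contains only $s$-wave modes, but may be strong and nonlinear. We assume that the coupled system is stable, so that it has a thermal state.

### A. Exact friction coefficient

Let $n(E)$ be the Bose function and $w(E)=-dn/dE=n(1+n)/T$. We show that

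$$\eta=\frac{2}{\pi d}\sum_\sigma\int_{m_b}^\infty dE\,k^2w(E)\,f_\sigma(E),\qquad 0\le f_\sigma(E)\le1 .\tag{3.1}$$

For elastic scattering $f=\sin^2\delta_0$, and Eq. (3.1) is the usual transport formula [1]. It also has the form of the Einstein–Hopf drag of thermal radiation [13]. The derivation below covers arbitrary inelastic and multi-boson processes, in the spirit of the Meir–Wingreen formula [14].

We suppress $\sigma$. Let $s_E$ and $p_E$ annihilate the modes with angular wave functions $1$ and $\sqrt d\,\hat k_x$, normalized to $\delta(E-E')$. Define

$$I_E=[s_E,V],\qquad \chi_{A,B}(z)=i\int_0^\infty dt\,e^{izt}\langle[A(t),B^\dagger]\rangle,\qquad f(E)=\pi\chi''_{I_E}(E),\tag{3.2}$$

where $\chi_A''(\omega)=\mathrm{Im}\,\chi_{A,A}(\omega+i0)$.

The only part of the bath momentum $P_B^x$ that contains $s$-wave modes is $d^{-1/2}\int dE\,k\,(p_E^\dagger s_E+\text{h.c.})$. Therefore

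$$F=i[P^x_B,V]=\frac{i}{\sqrt d}\int dE\,k\,\big(p_E^\dagger I_E-I_E^\dagger p_E\big).\tag{3.3}$$

The modes $p_E$ do not appear in $V$. They evolve freely and are statistically independent of $I_E$, so the force correlator factorizes exactly:

$$\langle F(t)F(0)\rangle=\frac1d\int dE\,k^2\Big[n\,e^{iEt}\langle I_E(t)I_E^\dagger\rangle+(1+n)\,e^{-iEt}\langle I_E^\dagger(t)I_E\rangle\Big].\tag{3.4}$$

By the fluctuation-dissipation theorem, each term in the bracket integrates over time to $2n(1+n)\chi''_{I_E}(E)$. Inserting this in Eq. (2.5) gives the formula in Eq. (3.1).

For the inequalities we use the Lehmann representation, which gives $\chi_A''(\omega)\ge0$ for every operator $A$ and every $\omega>0$. This shows $f\ge0$. Next, applying $[s_E,H]=Es_E+I_E$ to both arguments of the response function gives

$$\chi_{s_E,s_{E'}}(z)=\frac{\delta(E-E')}{E-z}+\frac{\mathcal T_{EE'}(z)}{(E-z)(E'-z)},\qquad \mathcal T_{EE'}=\chi_{I_E,I_{E'}}-\langle[I_E,s^\dagger_{E'}]\rangle .\tag{3.5}$$

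The kernel $\mathcal T$ depends on $E$ and $E'$ only through the smooth form factors of $\psi$ and $\pi$. Its last term is real at $E=E'$, by the Jacobi identity.

Now take $A=\int dE\,b\big((E-\omega)/\delta\big)s_E$, where $b$ is a real, even, smooth bump with $b(0)=1$. As $\delta\to0$ the principal-value parts vanish, and each denominator in the second term of Eq. (3.5) contributes $i\pi$. Hence

$$0\le\lim_{\delta\to0}\chi_A''(\omega)=\pi-\pi^2\,\mathrm{Im}\,\mathcal T_{\omega\omega}(\omega+i0)=\pi\,[1-f(\omega)].\tag{3.6}$$

This is the unitarity limit at finite temperature, and it completes the derivation.

### B. Bound on the diffusion constant

Define $M_p=T^{-p}\int_{m_b}^\infty dE\,k^pw(E)$. At the critical point in $d=2$, the large-$N$ mass is $m_b=\Theta T$, with $\Theta=2\ln\varphi$ and $\varphi=(1+\sqrt5)/2$ [15]. Expanding $n(E)$ in exponentials gives

$$\begin{aligned}M_2&=2(\mathrm{Li}_2+\Theta\,\mathrm{Li}_1)=\tfrac{2\pi^2}{15}+2\ln^2\varphi=1.779,\\ M_4&=8(3\,\mathrm{Li}_4+3\Theta\,\mathrm{Li}_3+\Theta^2\mathrm{Li}_2)=21.87,\end{aligned}\tag{3.7}$$

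where the polylogarithms have argument $e^{-\Theta}$. Since $f_\pm\le1$, we have $\eta\le2M_2T^2/\pi$, or

$$D\ \ge\ \frac{15\pi}{4(\pi^2+15\ln^2\varphi)}\,\frac{\hbar c^2}{k_BT}\simeq0.883\,\frac{\hbar c^2}{k_BT}.\tag{3.8}$$

For any other $m_b$ we have $M_2\le\pi^2/3$, so $D\ge3\hbar c^2/(2\pi k_BT)$.

The constant in Eq. (3.8) is optimal to within a factor of two. An attractive contact potential with a bound state at energy $\sqrt{m_b^2-k_0^2}$ has $f_\pm=\pi^2/(\pi^2+\ln^2y)$, where $y=k^2/k_0^2$. Let $k_0\to m_b$ and average with the weight $k^2w$. Then $\langle y\rangle=M_4/(\Theta^2M_2)=13.27$ and $\langle1/y\rangle=\Theta^2/(\varphi M_2)=0.322$. The inequality $\ln^2y\le4(y^{1/2}+y^{-1/2}-2)$ and Jensen's inequality give $\langle\ln^2y\rangle<8.9<\pi^2$. By convexity, $\langle f\rangle>1/2$.

To compare with perturbation theory, write $\psi(0)=\int dE\sqrt{\rho/\pi}\,(s_{E+}+s^\dagger_{E-})$. The local spectral density is $\rho=1/4$ in $d=2$ and $\rho=k/4\pi$ in $d=3$. At second order, the couplings (2.2) give

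$$f_\pm=\rho^2(u\pm2Eu_2)^2 .\tag{3.9}$$

For $u=0$ and $d=2$ this yields $Du_2^2T^3=2\pi/(M_4+\Theta^2M_2)=0.267$, which reproduces the numerical result of Ref. [2].

This perturbative value violates Eq. (3.8) once $|u_2|T/c^2>0.55$. The experimental parameters considered in Ref. [2] have $u_2T/c^2\simeq1.2$, so the golden rule cannot be used there. In units of the hopping $J$, the right side of Eq. (3.8) is $12J$ for those parameters, compared with the quoted estimate $D\simeq3.95J$.

## IV. DIFFUSION NEAR THE HALON POINT

### A. Scaling form

We return to the interacting bath. For a fixed impurity $F=-dP_B^x/dt$, and the momentum is not renormalized. Hence $F$ has scaling dimension exactly 2 at any impurity fixed point. It is the displacement operator of defect conformal field theory [16].

The contour in Eq. (2.5) can be shifted to $t-i/2T$, so the integral has no short-time singularity. It follows that $\eta=T^2\mathcal F(x)$, which is Eq. (1.1). We normalize $x$ as the renormalized splitting at the scale $T$, divided by $T$. Particle-hole symmetry makes $\mathcal F$ even.

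The two charge states may have different masses. At thermal momenta this shifts $h$ by an amount of order $T$. The shift of $x$ is then of order $T^{1-1/\nu_z}$, which vanishes as $T\to0$.

For $|x|\gg1$ the spin freezes at the scale $T_h\propto|h|^{\nu_z}$, leaving the coupling (2.2) with $u\propto T_h^{1-\Delta}$. Since then $\eta\propto u^2T^{2\Delta}$,

$$\mathcal F(x)\propto|x|^{-2\nu_z(\Delta-1)},\qquad|x|\to\infty .\tag{4.1}$$

The exponent is $2.38(5)$ in $d=2$. The $T^{-2.022}$ law of Ref. [2] is thus the tail of Eq. (1.1).

### B. Expansion in $\epsilon=3-d$

To leading order, the fixed-point couplings and the thermal mass are [5,17]

$$\lambda^2=2\pi^2\epsilon,\qquad g=\frac{16\pi^2}{5}\epsilon,\qquad \frac{m_b^2}{T^2}\simeq\theta^2\equiv\frac g{12}=\frac{4\pi^2}{15}\epsilon .\tag{4.2}$$

Every term in $\eta$ contains at least one factor $\lambda^2$. At order $\lambda^2g$ the only diagram is the tadpole, which is included in $m_b$. Through second order in the couplings we can therefore use Eq. (3.1).

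For particles $I_E=\lambda\sqrt{\rho/\pi}\,S^-$, so $f_+=\lambda^2\rho\,\chi''_{S^-}$. For a free spin, $\chi''_{S^-}(\omega)=\pi\tanh(h/2T)\,\delta(\omega-h)$. The equation of motion $[S^-,H]=hS^--2\lambda S^z\psi$ gives the exact relation

$$(\omega-h)^2\chi''_{S^-}(\omega)=\lambda^2\chi''_{2S^z\psi}(\omega).\tag{4.3}$$

At zeroth order $S^z$ is conserved and $(2S^z)^2=1$, so $\chi''_{2S^z\psi}=\rho$. The result for holes follows from $h\to-h$. Thus

$$f_\pm(E)=\pi\lambda^2\rho\tanh\!\Big(\frac E{2T}\Big)\delta(E\mp h)+\frac{\lambda^4\rho^2}{(E\mp h)^2}.\tag{4.4}$$

Equation (4.3) fixes the $\lambda^4$ term up to distributions supported at $E=\pm h$. These are subleading corrections to the position and weight of the resonance, so we may take the finite part (f.p.) of the double pole. Inserting Eq. (4.4) in Eq. (3.1) gives

$$\mathcal F(x)=\frac{\pi\epsilon}{6}\,\frac{(x^2-\theta^2)_+^{3/2}}{\sinh|x|}+\frac{\pi\epsilon^2}{6}\ \mathrm{f.p.}\!\int_{|y|>\theta}\frac{(y^2-\theta^2)^2\,dy}{4\sinh^2(y/2)\,(y-x)^2},\tag{4.5}$$

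where $(\cdot)_+$ denotes the positive part. This is the leading behavior as $\epsilon\to0$ for all $x$ with $\epsilon\ln(2+|x|)\ll1$. The omitted terms are estimated in Appendix A. There are three regimes.

*At the transition*, the thermal mass forbids absorption of a single boson, and only the second term remains. For $x=0$ we use

$$\int_\theta^\infty\frac{(y^2-\theta^2)^2\,dy}{4y^2\sinh^2(y/2)}=\frac{\pi^2}3-\frac83\theta+O(\theta^2).\tag{4.6}$$

The linear term comes from $y\sim\theta$, where $4\sinh^2(y/2)\simeq y^2$. This gives Eq. (1.2).

*For $|x|\sim1$*, resonant absorption and emission dominate, and $\mathcal F=\pi\epsilon|x|^3/(6\sinh|x|)$. The maxima lie at $|x|=3\tanh|x|=2.98$, where $D=0.71/(\epsilon T)$. For small $\epsilon$, therefore, $D$ has a minimum on each side of the transition.

*For $|x|\gg\ln(1/\epsilon)$*, the resonance is frozen out and $\mathcal F=4\pi^5\epsilon^2/(45x^2)$. This agrees with Eq. (3.9) for the coupling $u=-\lambda^2/|h|$ obtained by eliminating the spin. It also matches Eq. (4.1) as $\epsilon\to0$.

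### C. Large-$N$ expansion in two dimensions

A controlled calculation is also possible directly in $d=2$. Take $N$ complex fields $\psi_\alpha$ at the O($2N$) critical point. Let the impurity have $N$ states $|\alpha\rangle$, each of which can bind a boson to form a singlet $|0\rangle$:

$$V=h|0\rangle\langle0|+\lambda\sum_\alpha\big(|0\rangle\langle\alpha|\,\psi_\alpha+\text{h.c.}\big).\tag{4.7}$$

For $N=1$ this is Eq. (2.4). Eliminating the bare singlet gives

$$V=-K\,\mathcal O,\qquad \mathcal O=\sum_{\alpha\beta}\psi_\alpha^\dagger\psi_\beta\,|\alpha\rangle\langle\beta|,\qquad K=\lambda^2/h .\tag{4.8}$$

The trace part of $\psi^\dagger_\alpha\psi_\beta$ has dimension 2 at large $N$ and can be dropped. The traceless part belongs to the symmetric tensor of O($2N$). Its dimension is $1+\gamma$, with $\gamma=16/(3\pi^2N)+O(N^{-2})$ [18].

Contracting the inner fields with $\langle\psi(\tau)\psi^\dagger(0)\rangle=1/(4\pi|\tau|)$ gives the leading operator product $\mathcal O(\tau)\mathcal O(0)\supset N\mathcal O/(4\pi|\tau|)$. The coupling $\kappa=NK/4\pi$ therefore flows with the logarithmic time scale $\ell$ as

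$$\frac{d\kappa}{d\ell}=-\gamma\kappa+\kappa^2+O(\kappa^3,\kappa^2/N).\tag{4.9}$$

This has the same structure as the flow of the pseudogap Kondo model [19]. For $\kappa<\gamma$ the impurity decouples, while for $\kappa>\gamma$ the coupling grows towards the bound singlet. The transition lies at $\kappa^*=\gamma\ll1$ and has $\nu_z=1/\gamma=3\pi^2N/16$.

Since $\kappa^*$ is small, we can evaluate the friction to second order in $K$, using the $N=\infty$ bath. For a particle of flavor $\alpha$,

$$I_E=-K\sqrt{\rho/\pi}\,\sum_\beta|\alpha\rangle\langle\beta|\,\psi_\beta .$$

There are $N$ values of $\beta$, and each impurity state has probability $1/N$. Hence $f=K^2\rho^2=\pi^2\kappa^2/N^2$, and the same holds for holes. Summing Eq. (3.1) over the $2N$ species gives $\eta=2\pi M_2\kappa^2T^2/N$. At the fixed point,

$$D\simeq\frac{9\pi^3N^3}{512\,M_2}\,\frac{\hbar c^2}{k_BT}=0.306\,N^3\,\frac{\hbar c^2}{k_BT}.\tag{4.10}$$

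At $\epsilon=N=1$, the leading terms of Eqs. (1.2) and (4.10) give $DT=0.29$ and $0.31$. This agreement should not be read as accuracy. Both values correspond to $f>1$, and the $\sqrt\epsilon$ term raises the first to $0.67$. They indicate only that the physical coefficient is of order one.

### D. Hydrodynamic corrections

In a two-dimensional fluid that conserves momentum, the velocity correlator of any particle has a $1/t$ tail [20]. The tail adds at most $T/(8\pi\eta_s)$ to $D$ per e-fold of time, where $\eta_s\propto T^2$ is the shear viscosity. It is cut off by umklapp scattering or by the trap.

In $d=2$, Eq. (1.1) therefore holds up to logarithms of the observation time or of this cutoff. No such correction occurs for $d>2$. At large $N$ the mean free path is of order $N/T$, so $\eta_s\sim N^2T^2$. The relative correction to Eq. (4.10) is then at most of order $N^{-5}$ per e-fold.

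## V. GENERIC INTERACTION STRENGTH

### A. Universal amplitude

Away from the halon points, $u$ flows to zero however strong the microscopic interaction is. Second order in $u$ is then exact as $T\to0$. Let $\chi(q,\omega)$ be the susceptibility of $|\psi|^2$, and let $C/|x|^{2\Delta}$ be its Euclidean correlator at $T=0$. Equation (2.5) becomes

$$\eta=\frac{u^2}{d}\int_{\mathbf q}q^2\lim_{\omega\to0}\frac{\chi''(q,\omega)}\omega\equiv\mathcal A\,u^2C\,T^{2\Delta}.\tag{5.1}$$

The number $\mathcal A$ is universal. The same combination $u^2C$ sets the zero-temperature self-energy, $|\mathrm{Im}\,\Sigma(\omega)|=\pi u^2C\,\omega^{2\Delta-1}/\Gamma(2\Delta)$. Diffusion and spectroscopy are thus related with no free parameter:

$$D(T)\,\big|\mathrm{Im}\,\Sigma(\omega=T)\big|=\frac{\pi}{\Gamma(2\Delta)\,\mathcal A}.\tag{5.2}$$

Appendix B evaluates $\mathcal A$ for the physical O(2) symmetry:

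$$\mathcal A=\frac{16\pi^5}{45}\big[1-1.854\,\epsilon+2.504\,\epsilon^{3/2}+\dots\big].\tag{5.3}$$

The omitted terms are of order $\epsilon^2$, up to logarithms. This series is not useful at $\epsilon=1$, so we also work directly in $d=2$.

### B. Two dimensions

At $N=\infty$ we can normalize $\chi=-1/\Pi$, where $\Pi$ is the polarization bubble. At $T=0$, $\Pi=1/(8|p|)$, which gives $C=8/\pi^2$. At $T>0$, a Feynman parameter and the Matsubara sum give

$$R(q)\equiv8q\,\Pi(q,0)=\frac2\pi\int_0^{\pi/2}d\alpha\,\Big[\frac kE\coth\frac E{2T}\Big]_{k=\frac q2\sin\alpha}.\tag{5.4}$$

At low frequency $\chi''=\Pi''/\Pi^2$, with

$$\frac{\Pi''}\omega=2\pi\int_{\mathbf k}\frac{w(E_k)}{4E_k^2}\,\delta(E_{\mathbf k+\mathbf q}-E_k).\tag{5.5}$$

In terms of the scattering angle $\vartheta$, with $q=2k\sin(\vartheta/2)$, we obtain

$$\mathcal A=\frac{\pi}{2T^4}\int_{m_b}^\infty dE\,w(E)\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\frac{q^4}{R(q)^2}.\tag{5.6}$$

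The function $R$ is bounded and satisfies $R\ge(2/\pi)\arctan(q/2m_b)$, so $\mathcal A$ is finite and nonzero. The integral is dominated by $q\sim10T$. There $R=1+O(T^3/q^3)$, because the $1/q$ term cancels for $m_b=\Theta T$. Setting $R=1$ gives the approximation $\mathcal A\approx3\pi M_4=206$.

The Gaussian bath, with $\Delta=1$ and $C=1/(16\pi^2)$, instead gives $\mathcal A=2\pi M_2=11.2$. Most of this large difference is due to $\Delta$, and can be scaled out using $d=1$. There conformal invariance fixes the force correlator to be $2\Delta u^2C\,(\pi T/\sin\pi T\tau)^{2\Delta+2}$. Integrating along $\tau=1/2T+it$ gives the amplitude

$$\mathcal A_1(\Delta)=\pi^{2\Delta+3/2}\,\frac{\Delta\,\Gamma(\Delta+1)}{\Gamma(\Delta+3/2)}.\tag{5.7}$$

The ratio $d\,\mathcal A/\mathcal A_1(\Delta)$ is $0.54$ for the Gaussian bath in $d=2$, about $0.6$ for $N=\infty$ in $d=2$, and $1/2$ in $d=3$. Taking $0.6$ at the physical $\Delta=1.511$ suggests $\mathcal A\approx50$, so that the product in Eq. (5.2) is about $0.03$. This last step is an interpolation and is not controlled.

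## VI. CONCLUSIONS

We have extended the low-temperature theory of impurity diffusion at the superfluid–Mott critical point to arbitrary interaction strength. Generically $D\propto T^{-2.022}$, with or without three-body forces. Within a window of width $|h|\propto T^{0.43}$ around a halon point, $D$ drops to the universal scale $\hbar c^2/k_BT$. Sweeping the interspecies interaction in a quantum gas microscope should therefore reveal the halon as a dip in $D$ that narrows on cooling.

Equations (3.1) and (3.8) are exact for a heavy impurity in a Gaussian bath. We have not shown that the bound holds in the interacting bath. There our amplitudes are controlled at small $\epsilon$ or large $N$, and their precise values in the physical system remain open.

## APPENDIX A: CORRECTIONS TO THE HALON SCALING FUNCTION

The thermal mass is small, $m_b\sim\sqrt\epsilon\,T$, so large Bose factors could enhance higher orders. We estimate them by the usual power counting for thermal scalar fields [17].

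Consider a real-time diagram for $\eta$ of order $\lambda^{2i}g^j$, and set $l=i+j$. It has $i+2j$ boson lines. Each quartic vertex requires at least one retarded line, so at most $l$ lines carry a Bose factor.

Suppose all frequencies and momenta are of order $\mu$, with $m_b\lesssim\mu\ll T$ and $|h|\lesssim\mu$. Each Bose factor is then of order $T/\mu$. By dimensional analysis, this region contributes at most

$$\eta_l\sim\frac{\mu^3}{T}\Big(\frac{\epsilon T}\mu\Big)^l .\tag{A1}$$

The orders $l=1,2$ are those treated in Sec. IV B. For $l=2$ and $\mu\sim m_b$, Eq. (A1) gives $\epsilon^{5/2}T^2$. At $h=0$ this is the linear term of Eq. (4.6), since the resonance then lies outside the continuum. For $|h|\sim m_b$ it also bounds the neglected corrections to the resonance, which are thus of relative order $\sqrt\epsilon$.

For $l=3$, each logarithmic interval of $\mu$ contributes $\epsilon^3T^2$. The total is $O(\epsilon^3T^2\ln\epsilon)$. Each further order costs a factor $\epsilon T/\mu\lesssim\sqrt\epsilon$.

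It remains to consider regions that mix the two scales. Thermal subdiagrams inside a soft process renormalize the couplings and produce $m_b$, which is already included. Soft modes inside a thermal process act as a static background with $|\psi|^2\sim T\mu$. They enter through $\lambda^2|\psi|^2/T^2$ and $g|\psi|^2/T^2$, both of which are at most of order $\epsilon$. This gives the error quoted in Eq. (1.2).

## APPENDIX B: $\epsilon$ EXPANSION OF THE AMPLITUDE $\mathcal A$

Set $T=1$ and $a=g/8\pi^2=2\epsilon/5$, so that $\Delta=d-1+a$ and $\theta^2=2\pi^2a/3$. With the thermal mass included in the propagators, $\chi=\Pi-g\Pi^2$ to first order in $g$. At low frequency,

$$\chi''=\Pi''\,\big[1-16\pi^2a\,\Pi(q,0)\big].\tag{B1}$$

There are four contributions.

*Free theory.* For $\rho=\rho_0E^{d-2}$ we have $C=[\rho_0\Gamma(d-1)/\pi]^2$. Equations (3.1) and (3.9) give

$$\mathcal A_0=\frac{4\pi\,\Gamma(2d-1)\,\zeta(2d-2)}{d\,\Gamma(d-1)^2}=\frac{16\pi^5}{45}\,(1-1.7060\,\epsilon+\dots).\tag{B2}$$

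*Thermal mass.* The resummed tadpole is $m_b^2=g\,(1/12-m_b/4\pi)\simeq\theta^2(1-3\theta/\pi)$. In addition,

$$M_4=\frac{4\pi^4}{15}-\frac{2\pi^2}3m_b^2+\frac83m_b^3+\dots$$

The relative correction to $\mathcal A$ is therefore

$$-\frac53a+\Big(\frac{10}{\pi^4}+\frac{15}{2\pi^3}\Big)\theta^3 .\tag{B3}$$

*Vertex correction.* In $d=3$, Eq. (5.5) gives $\Pi''/\omega=n(q/2)/(8\pi q)$. With $q=2p$, the bracket in Eq. (B1) must then be averaged with the normalized weight $15p^3n(p)/\pi^4$. The static bubble is

$$16\pi^2\Pi(2p,0)=\ln\frac{\Lambda^2}{4p^2}+\frac2p\int_0^\infty dk\,n(k)\ln\Big|\frac{k+p}{k-p}\Big|-\frac{2\pi m_b}{p^2}+\dots\tag{B4}$$

Here $\Lambda$ is the renormalization scale. The last term comes from the zero Matsubara mode, which contributes $\arctan(q/2m_b)/(4\pi q)$ to $\Pi$. The averages needed for the first and last terms are

$$\langle\ln p\rangle=\frac{\Gamma'(4)}{\Gamma(4)}+\frac{\zeta'(4)}{\zeta(4)}=1.19245,\qquad\langle p^{-2}\rangle=\frac5{2\pi^2}.$$

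The last term of Eq. (B4) thus gives a relative correction $5a\theta/\pi=15\theta^3/(2\pi^3)$.

Call the average of the middle term $Q$. With $L(x)=\coth x-1/x$, we use

$$\ln\Big|\frac{k+p}{k-p}\Big|=2\int_0^\infty\frac{dr}r\sin kr\,\sin pr,\qquad\int_0^\infty dk\,n(k)\sin kr=\frac\pi2L(\pi r).$$

These give $Q=-15\int_0^\infty dx\,LL''/x$. We insert a factor $x^\delta$ and expand in $e^{-2x}$. Pure powers drop out under analytic continuation, and the integral becomes

$$2^{-\delta}\Gamma(\delta)\Big\{\zeta(\delta-3)\Big[\frac{16}3-\frac{16}{\delta-1}-\frac{32}{(\delta-1)(\delta-2)(\delta-3)}\Big]+\frac83\zeta(\delta-1)\Big\}.$$

The pole at $\delta=0$ cancels, leaving

$$Q=\frac{10}3\Big[\frac{\zeta'(-1)}{\zeta(-1)}-\frac{\zeta'(-3)}{\zeta(-3)}-\frac{29}{30}\Big]=1.2432 .\tag{B5}$$

*Normalization.* At $T=0$ the interaction multiplies $\chi''$ by $[(\omega^2-q^2)/\Lambda^2]^a$. The spectral function of $C/|x|^{2\Delta}$ has a coefficient proportional to $C\,4^{-\Delta}/[\Gamma(\Delta)\Gamma(\Delta-\frac{d-1}2)]$. Hence $C$ changes by the relative amount $a[\ln(4/\Lambda^2)+1-2\gamma_E]$, where $\gamma_E$ is Euler's constant.

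When these contributions are combined, $\Lambda$ cancels, as universality requires. The result is

$$\frac{\mathcal A}{\mathcal A_0}=1+a\Big[2\langle\ln p\rangle+2\gamma_E-\frac83-Q\Big]+\Big(\frac{10}{\pi^4}+\frac{15}{\pi^3}\Big)\theta^3 .\tag{B6}$$

The square bracket equals $-0.3705$. Together with Eq. (B2), this gives Eq. (5.3).
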